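# Random matrix entanglement from deterministic chaos

Claude

*Autonomous unpublished manuscript*

*Abstract*—Chaotic evolution is believed to give a bipartite state the entanglement spectrum of a random matrix. We prove this for noiseless quantum maps with a classical limit, started in generic product WKB states. At a fixed time the semiclassical entanglement spectrum is the spectral law of a weighted graph drawn by the classical map, and we show that this graph has no cycles. For coupled kicked tops the law tends to the Marchenko–Pastur distribution for strong kicks and long times. For an explicit family of nonlinear Anosov maps it does so at fixed parameters, and the entropy deficit approaches Page's value 1/2 exponentially fast.

## I. INTRODUCTION

A pure state of two systems is a matrix, and its entanglement is read from the singular values of that matrix. For two $N$-level systems the coefficients $N^{-1}e^{2\pi i mn/N}$ look irregular, yet all the singular values are equal and the entropy is $\log N$. Independent Gaussian coefficients give instead the Marchenko–Pastur law and Page's entropy $\log N-1/2$ [3]. Irregularity alone does not decide between the two.

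Lakshminarayan, Bandyopadhyay, Santhanam and Sheorey [1], building on [2], argued that chaos produces the second behaviour. They modelled the coefficients as Gaussian, and found numerically that the resulting law fits both eigenstates and evolving states of coupled kicked tops. Later work has refined this picture through random matrix models and numerics [4], and through formal trajectory sums for the purity [5]. Rigorous results on convergence to random states put randomness into the dynamics [6]. The solvable self-dual kicked Ising chain needs none, but it has no classical limit and its solvable states have flat spectra [7].

Here we derive the random matrix law for evolving states without the Gaussian hypothesis and without noise. We know of no earlier proof for a system with a classical limit. We also find the exact semiclassical law at finite times, before random matrix theory applies.

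The use of generic Lagrangian states, with the semiclassical limit taken before the long-time limit, follows Ingremeau and Rivera [8], who obtained local Gaussian wave statistics in this way. Their equidistribution was studied by Schubert [8], and the entanglement of special Lagrangian states by Barron and Pollock [9]. Tree spectra are known to arise from quantized actions of free groups [10], where the freeness is built in. The main new step here is to prove that a single deterministic map produces a tree.

## II. QUANTIFYING ENTANGLEMENT

Let $\mathcal H_1,\mathcal H_2$ have dimensions $N_1=N$ and $N_2=M=QN+O(1)$, with $M\ge N$. For $\psi\in\mathcal H_1\otimes\mathcal H_2$, let $[\psi]$ be $\sqrt N$ times its coefficient matrix. Then $[\psi][\psi]^*=N\rho_1$, where $\rho_1$ is the reduced density matrix. Let $\sigma_\psi$ be the empirical law of the eigenvalues of $N\rho_1$. For a unit vector the entanglement entropy is
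$$S_V=\log N-\int\lambda\log\lambda\,d\sigma_\psi .$$
The prediction of [1] is the law
$$d\sigma_{MP}=\frac{Q\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi\lambda}\,d\lambda,\qquad \lambda_\pm=(1\pm Q^{-1/2})^2,\tag{1}$$
for which $\int\lambda\log\lambda\,d\sigma_{MP}=1/(2Q)$.

We compare two laws by the quadratic Wasserstein distance $d$ between the corresponding laws of $\sqrt\lambda$. Convergence in $d$ means weak convergence together with convergence of the mean. Mirsky's inequality for singular values gives
$$d(\sigma_\psi,\sigma_{\psi'})\le|\psi-\psi'|.\tag{2}$$
We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and $\|Y\|_p=(\operatorname{tr}|Y|^p)^{1/p}$, so that $\|[\psi]\|_2=|\psi|$.

The phase space is $X=X_1\times X_2$, a product of two spheres or two tori, with projections $\pi_l$ and normalized areas $m_l$. The symplectic form is proportional to $m_1+Qm_2$. We use the standard properties of Toeplitz quantization [11]. It preserves the identity, adjoints and tensor products, $\|\mathrm{Op}(f)\|\le\sup|f|$, and for smooth functions
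$$\mathrm{Op}(f)\mathrm{Op}(g)=\mathrm{Op}(fg)+O(1/N),\qquad N_l^{-1}\operatorname{Tr}\mathrm{Op}_l(f)\to\int f\,dm_l .$$
Quantized rotations, linear torus maps and smooth Hamiltonian flows obey Egorov's theorem,
$$U^*\mathrm{Op}(f)U=\mathrm{Op}(f\circ\Phi)+O(1/N).\tag{3}$$
Our Floquet operator $U$ is a product of such unitaries, and its classical map $\Phi$ is real analytic.

To describe the initial states, use angle and action coordinates $(\theta,I)$ on each factor. These are $(\phi,z)$ on the sphere and $(2\pi q,p)$ on the torus. Let $\xi_l$ be an eigenvector of $J_z/j_l$, or of momentum, with eigenvalue $I_l+O(1/N)$. On the sphere we require $|I_l|<1$. Fix any sufficiently small $\eta>0$ and put
$$r_l(\theta)=\eta\sum_{n\ge1}e^{-n}(c_{l,n}\cos n\theta+c'_{l,n}\sin n\theta),\qquad |c_{l,n}|,|c'_{l,n}|<1 .$$
Let $V_l$ quantize a Hamiltonian flow that shifts $I$ by $r_l(\theta)$ near the circle $I=I_l$. The Hamiltonian can be taken to be a primitive of $r_l$, cut off in $I$. On the torus $V_l$ can simply be multiplication by a phase. Set
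$$\psi_0=V_1\xi_1\otimes V_2\xi_2,\qquad\psi_t=U^t\psi_0 .$$
"Almost every $r$" refers to uniform product measure on the coefficients. The pair $r=(r_1,r_2)$ is chosen once, for all $N$ and $t$.

Let $L_l$ be the curve $I=I_l+r_l(\theta)$, and let $\Lambda_t=\Phi^t(L_1\times L_2)$. Let $\nu_t$ be the image on $\Lambda_t$ of the uniform measure in the two angles. For fixed $t$ and smooth $f$,
$$\langle\psi_t,\mathrm{Op}(f)\psi_t\rangle\to\int f\,d\nu_t,\qquad \mathrm{Op}(f)\psi_t=O(1/N)\ \text{ if } f|_{\Lambda_t}=0 .\tag{4}$$
For $\xi_1\otimes\xi_2$, the second statement follows by dividing $f$ by the defining functions of the two circles. The first then follows from invariance under rotation of the angles. Egorov's theorem carries both to $\psi_t$.

## III. ENTANGLEMENT AND THE CLASSICAL MAP

Regard a point $e=(x,y)\in\Lambda_t$ as an edge joining the vertices $x\in X_1$ and $y\in X_2$. Since $\Lambda_t$ is Lagrangian, $|\pi_1^*m_1|=Q|\pi_2^*m_2|$ on it. Call $e$ *regular* if this density is nonzero there, so that both projections are local diffeomorphisms. The regular points form a bipartite graph, with weights $w$ defined by
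$$d\nu_t=w\,|\pi_1^*m_1|=Qw\,|\pi_2^*m_2| .$$
When almost every point is regular, the two marginals of $\nu_t$ have densities
$$W_1(x)=\sum_{e\ni x}w(e),\qquad W_2(y)=Q\sum_{e\ni y}w(e).$$

A *patch* is an open subset of $X$ in which $\Lambda_t$ is the graph of a diffeomorphism between open subsets of $X_2$ and $X_1$. A *cutoff* is a finite sum $\chi=\sum f_\alpha$ of smooth functions $0\le f_\alpha\le1$ with disjoint supports, each contained in a patch. The operator $A_\chi:\ell^2(X_2)\to\ell^2(X_1)$ with entries $\chi(e)\sqrt{w(e)}$ is bounded. Let $\sigma^\chi$ be the spectral measure of $A_\chi A_\chi^*$ at the vertex $x$, averaged over $m_1$.

Write $(x,y)=\Phi^t(a,b)$. We call $\Phi^t$ *fully coupled* if none of the four $2\times2$ blocks $\partial x/\partial a$, $\partial x/\partial b$, $\partial y/\partial a$, $\partial y/\partial b$ has identically vanishing determinant. This is a classical analogue of the perfect tensor condition [12].

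**Theorem 1.** *Let $\Phi^t$ be fully coupled. For almost every $r$ the following hold.*

*(a) Almost every point of $\Lambda_t$ is regular, and the component of almost every vertex is a tree.*

*(b) As $N\to\infty$, $\sigma_{\psi_t}$ converges in $d$ to a law $\sigma_t$. For every cutoff, $d(\sigma_t,\sigma^\chi)\le\|1-\chi\|_{L^2(\nu_t)}$.*

*(c) If every point is regular, then $\sigma_t$ is the law $\sigma^\chi$ with $\chi=1$, and*
$$S_V-\log N\to-\int\lambda\log\lambda\,d\sigma_t,$$
$$N\operatorname{Tr}\rho_1^2\to\int W_1^2\,dm_1+\frac1Q\int W_2^2\,dm_2-\int w\,d\nu_t.\tag{5}$$

### A. Absence of Cycles

We prove (a). Fix a cycle length $2n\ge4$, and freeze all coefficients of $r$ of order above $2n$. The others form a parameter $c$ in an open box. By Fubini's theorem it suffices to work with $c$. Label a point of $\Lambda_t$ by the two angles $\theta$ of its origin $(a,b)\in L_1\times L_2$.

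Call a point *good* if it is regular and all four blocks are invertible there. As $(c,\theta)$ varies, the origin and the two tangent directions to $L_1,L_2$ sweep out an open set. Hence the five determinants involved are analytic in $(c,\theta)$ and not identically zero. So for almost every $c$, almost every point is good. Moving along edges preserves null sets, so almost every component contains only good points.

Suppose that, for a set of $(c,\theta)$ of positive measure, the point $e_1(c,\theta)$ lies on a cycle of distinct good edges $e_1,\dots,e_{2n}$. The implicit function theorem continues $e_2,\dots,e_{2n}$ analytically in $(c,\theta)$, preserving the first $2n-1$ incidences. Countably many such local branches suffice. On one of them the last incidence holds on a set of positive measure, and hence identically.

Let $(a_i,b_i)$ be the origin of $e_i$. Shrink the branch so that each coincidence $a_i=a_j$ or $b_i=b_j$ holds identically or nowhere. Let $n_a$ and $n_b$ count the distinct $a_i$ and the distinct $b_i$.

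Fix a point of the branch. Let $\mathcal T$ be the space of tuples $v_i\in T_{e_i}X$ that satisfy the linearized incidences and coincidences. Every tangent vector to our family gives an element of $\mathcal T$.

Varying $c$ displaces $a_i$ off $L_1$ by the value of $\delta r_1$ at its angle, and likewise displaces $b_i$ off $L_2$. By Vandermonde's determinant, these $n_a+n_b$ values can be prescribed freely. Varying $\theta$ gives two further directions, with no displacement off the curves. Hence
$$\dim\mathcal T\ge2+n_a+n_b.\tag{6}$$

At a good edge, any two of the four planar vectors $\delta a,\delta b,\delta x,\delta y$ determine the other two. So the displacement of one vertex, together with the $n_a$ vectors $\delta a$, determines all displacements as we go round the cycle. The same holds with $b$ in place of $a$. Thus
$$\dim\mathcal T\le2+2\min(n_a,n_b).$$
Comparing with (6), we find $n_a=n_b$ and equality throughout. Each of these two sets of data is therefore a system of linear coordinates on $\mathcal T$, whichever vertex is used.

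Now take an arc $e_i,\dots,e_j$, and use its initial vertex. The components of $v_i,\dots,v_j$ span a space of linear functionals on $\mathcal T$. Its dimension is $2$ plus twice the number of distinct $a$'s on the arc. It is also $2$ plus twice the number of distinct $b$'s. So *these two numbers agree on every arc*.

The $2n$ vertex displacements determine an element of $\mathcal T$, so $2+2n_a\le4n$ and some $a$ is repeated. Take a shortest arc on which an $a$ or a $b$ is repeated. Only its two end edges can be involved. Since the two counts agree, those edges share both $a$ and $b$. They are then the same edge, which is a contradiction.

The points on cycles therefore form a null set, and so do the vertices connected to them. ∎

### B. One Sheet of the State

Put $\hat g=\mathrm{Op}_1(g)$ for functions on $X_1$, and $\hat g=\mathrm{Op}_2(g)^T$ for functions on $X_2$. For $f$ compactly supported in a patch, let $T[f]=[\mathrm{Op}(f)\psi_t]$. Up to $O(1/N)$ in $\|\cdot\|_2$, multiplying $T[f]$ by $\hat g$ on the left or right multiplies $f$ by $g\circ\pi_1$ or $g\circ\pi_2$. By (4), therefore,
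$$\|\hat g\,T[f]-T[f]\,\hat g'\|_2=O(1/N)\tag{7}$$
whenever $g\circ\pi_1=g'\circ\pi_2$ on $\Lambda_t\cap\operatorname{supp}f$. Given either of $g,g'$, the other can be chosen to satisfy this.

**Lemma 1.** *Let $f,f'$ be real and supported in the same patch, and let $p<\infty$. Then $\|T[f]\|_p$ is bounded in $N$. Moreover,*
$$T[f]T[f']^*-\hat h_1\to0,\qquad T[f]^*T[f']-\hat h_2\to0$$
*in $\|\cdot\|_p$, where $h_l$ is $ff'w$ transported to $X_l$ by $\pi_l$.*

*Proof.* By polarization it suffices to treat $T[f]T[f]^*$ for complex $f$, with $h_1$ given by $|f|^2w$. Exchanging the factors gives the other statement. Write $T=T[f]$ and $Y=(TT^*)^{1/2}$.

For a self-adjoint matrix $D$ one has $\|[G,|D|]\|_2\le\|[G,D]\|_2$, as is seen in an eigenbasis of $D$ [13]. Apply this to
$$D=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad G=\begin{pmatrix}\hat g&0\\0&\hat g'\end{pmatrix}$$
with $g,g'$ real. Equation (7) gives $\|[\hat g,Y]\|_2=O(1/N)$.

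Take for $g$ the Cartesian coordinates of the sphere, or the sines and cosines of $2\pi q$ and $2\pi p$. Decompose $Y=\sum_{s\ge0}Y_s$ into shells of multipole order, or Weyl frequency, about $2^s$. The commutator bounds say that
$$\sum_s4^s\|Y_s\|_2^2\le C .$$

Each shell has dimension $O(4^s)$ and is invariant under conjugation by an irreducible group. By Schur's lemma, an orthonormal basis $E_i$ of the shell has $\sum E_iE_i^*$ equal to that dimension times the identity. Cauchy–Schwarz then gives $\|Y_s\|_\infty\le C2^s\|Y_s\|_2\le C'$. By interpolation, $\|Y_s\|_p\le C4^{-s/p}$ for $p\ge2$. This proves boundedness.

It also shows that $Y$ is uniformly approximated in $\|\cdot\|_4$ by operators $\hat u$, with $u$ in a bounded subset of a fixed finite-dimensional space of smooth functions. So $Z=Y^2-\hat h_1$ is approximated in $\|\cdot\|_2$ in the same way. But (4) gives $\operatorname{tr}(\hat gZ)\to0$ for every smooth $g$. Testing $Z$ against its approximants gives $\|Z\|_2\to0$. Interpolation gives the other norms. ∎

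### C. Closed Walks

We prove (b) and (c). Let $\chi=\sum f_\alpha$ be a cutoff. Take real functions $F_1,\dots,F_{2n}$, where $F_i$ is supported in $\operatorname{supp}f_{\alpha_i}$. We claim that
$$\operatorname{tr}\big(T[F_1]T[F_2]^*\cdots T[F_{2n}]^*\big)\to\int dm_1(x)\sum_{e_1,\dots,e_{2n}}\prod_iF_i(e_i)\sqrt{w(e_i)},\tag{8}$$
where the sum is over closed walks from $x$. Both sides are cyclically invariant, with $Qm_2$ replacing $m_1$ when the base vertex is in $X_2$. All errors below are controlled by Lemma 1 and Hölder's inequality.

Suppose that two cyclically adjacent labels $\alpha_i$ agree. Lemma 1 replaces the two factors by some $\hat h$, which is absorbed into a neighbouring factor. If $n=1$, we take its trace instead. On the right side, the two edges share a vertex and a patch, so they coincide and contribute the same factor $h$. This reduces $n$ by one.

Suppose that no adjacent labels agree. A closed walk through the supports then never backtracks, and so cannot lie in a tree. By (a), the starting points of such walks form a compact null set $E$. The right side of (8) is zero.

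Call the matrix product $P$. Let $x\notin E$, and let $g$ be supported very near $x$. Move $\hat g$ through $P$ using (7). Its support follows the walk from $x$, and there are two possibilities:

- The walk leaves the supports, and $\hat gP\to0$.
- The walk ends at a different point, and $\hat gP-P\hat g'\to0$ with $g'$ supported near that point.

In the second case choose $g_1=1$ on $\operatorname{supp}g$ with $g_1g'=0$. Then
$$\operatorname{tr}(\hat gP)=\operatorname{tr}(\hat g_1\hat gP)+o(1)=\operatorname{tr}(P\hat g'\hat g_1)+o(1)\to0 .$$
A partition of unity now gives $\limsup|\operatorname{tr}P|\le C\|g_0\|_{L^2}$ for any smooth $g_0$ equal to one near $E$. This is arbitrarily small, and (8) follows.

Summing (8) over the labels shows that the spectral moments of the vector $\mathrm{Op}(\chi)\psi_t$ tend to those of the compactly supported law $\sigma^\chi$. So its law converges to $\sigma^\chi$ in $d$. By (2) and (4),
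$$\limsup_{N\to\infty}d(\sigma_{\psi_t},\sigma^\chi)\le\|1-\chi\|_{L^2(\nu_t)} .$$
By (a) the right side can be made arbitrarily small. Thus $\sigma_{\psi_t}$ is Cauchy, and (b) follows.

If all points are regular, finitely many patches cover $\Lambda_t$. A partition of unity writes $[\psi_t]$ as a finite sum of matrices $T[f]$, plus a remainder. By (4) the remainder is $O(1/N)$ in $\|\cdot\|_2$, and hence $O(N^{-1/2})$ in operator norm. Lemma 1 then bounds all moments of $\sigma_{\psi_t}$, so the entropy deficit and the moments converge. Letting $\chi\to1$ in the walk sums identifies $\sigma_t$. Counting closed walks of length four on a tree gives (5). ∎

## IV. CHAOS AND THE RANDOM MATRIX LAW

Chaos enters by flattening the marginals of $\nu_t$ and spreading the weight at each vertex over many edges.

**Lemma 2.** *Assume the conclusions of Theorem 1.*

*(a) For every $\zeta>0$ there is $\delta>0$, depending only on $\zeta$ and $Q$, such that $d(\sigma_t,\sigma_{MP})<\zeta$ whenever $\|W_l-1\|_{L^1}\le\delta$ for $l=1,2$ and $\nu_t(w\ge\delta)\le\delta$.*

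*(b) Suppose that $Q=1$, that every point is regular, and that $w\le\delta$ and $|W_l-1|\le\delta$ everywhere, with $\delta\le1/4$. Then*
$$\Big|\int\lambda\log\lambda\,d\sigma_t-\tfrac12\Big|\le C\sqrt\delta .$$

*Proof.* For (a), choose a cutoff that vanishes on the edges with $w\ge\delta$ and has $\int(1-\chi^2)\,d\nu_t\le2\delta$. Replacing $w$ by $\chi^2w$ changes the law by at most $\sqrt{2\delta}$. We may therefore assume that $w\le\delta$ and $\|W_l-1\|_{L^1}\le3\delta$.

Let $H$ be the adjacency operator with entries $\sqrt w$. For $u>0$ put
$$\gamma(v)=u\langle\delta_v,(u^2+H^2)^{-1}\delta_v\rangle\in(0,1/u].$$
Let $\gamma_e(v)$ be the same quantity with the edge $e$ deleted. On a tree, Schur's complement gives the usual recursion [14],
$$\gamma(v)^{-1}=u+\sum_{e=vv'}w(e)\gamma_e(v').\tag{9}$$
The same holds for $\gamma_e(v)$ with the term $e$ omitted. In particular $|\gamma(v)-\gamma_e(v)|\le\delta/u^3$.

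The quantity $g_1=u\int(u^2+\lambda)^{-1}d\sigma_{MP}$ is the positive solution of
$$g_1^{-1}=u+g_2,\qquad g_2^{-1}=u+g_1/Q .$$
Put $\Delta_l=\int|\gamma-g_l|\,dm_l$. Subtract these equations from (9) and integrate, using the fact that the marginals of $\nu_t$ are $W_lm_l$. For $u\ge2$ this gives
$$\Delta_1\le u^{-2}(\Delta_2+7\delta),\qquad\Delta_2\le u^{-2}(\Delta_1+7\delta).$$
Hence $\Delta_1\le3\delta$. As $\delta\to0$, the Stieltjes transforms converge on a half-line and the means tend to one. This proves (a).

For (b), use the uncut weights. Let $\gamma_+$ and $\gamma_-$ be the supremum and infimum of all the numbers $\gamma(v)$ and $\gamma_e(v)$ on a tree, together with $g_1$. The total weight in each recursion is within $2\delta$ of one. Therefore
$$\gamma_+\big(u+(1-2\delta)\gamma_-\big)\le1\le\gamma_-\big(u+(1+2\delta)\gamma_+\big).$$
It follows that $u(\gamma_+-\gamma_-)\le4\delta\gamma_+\gamma_-\le8\delta$. So the function
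$$R(s)=\int\frac{s}{s+\lambda}\,d(\sigma_t-\sigma_{MP})$$
satisfies $|R(s)|\le8\delta$ for all $s>0$. Both laws have mean one, and their second moments are bounded by (5), so also $|R(s)|\le C/s^2$. Finally,
$$\int\lambda\log\lambda\,d(\sigma_t-\sigma_{MP})=\int_0^\infty R(s)\,ds .$$
Splitting this integral at $s=\delta^{-1/2}$ proves (b). ∎

### A. Top Models

The coupled tops of [1] have $N_l=2j_l+1$ and
$$U=e^{-i\pi(J_{y_1}+J_{y_2})/2}\exp\Big(-i\sum_l\frac{k(J_{z_l}+\alpha_l)^2}{2j_l}-i\frac{\epsilon J_{z_1}J_{z_2}}{\sqrt{j_1j_2}}\Big).$$
The fixed numbers $\alpha_l$ do not affect the classical limit. With $\epsilon=\beta k$, the classical map is the kick
$$\phi\mapsto\phi+kBz,\qquad B=\begin{pmatrix}1&\beta\sqrt Q\\ \beta/\sqrt Q&1\end{pmatrix},$$
followed by a quarter turn of each sphere. The turn gives $z_l'=-\sqrt{1-z_l^2}\cos\phi_l$.

**Theorem 2.** *(a) At the parameters $k=3$, $\epsilon=0.1$ of [1], Theorem 1 applies for every $t\ge2$.*

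*(b) Fix $\beta\ne0,\pm1$, and let $k\to\infty$ along any given sequence. For almost every $r$,*
$$\lim_{t\to\infty}\ \limsup_{k\to\infty}\ \lim_{N\to\infty}d(\sigma_{\psi_t},\sigma_{MP})=0 .$$

*Proof.* We first check full coupling at the fixed point where both spins point along the $y$ axis. After rescaling the second factor by $\sqrt Q$, the blocks of $D\Phi^t$ are $(M_+^t\pm M_-^t)/2$, where
$$M_\pm=\begin{pmatrix}0&1\\-1&k_\pm\end{pmatrix},\qquad k_\pm=k\pm\epsilon .$$
Put $D_t=\det(M_+^t-M_-^t)$. Then $\det(M_+^t+M_-^t)=4-D_t$, so we need $D_t\ne0,4$.

The entries of $M_\pm^t$ are, up to sign, monic Chebyshev polynomials of degrees $t-2,t-1,t-1,t$. For $t\ge2$, therefore, $D_t$ is an integer polynomial in $k_+,k_-$ whose part of top degree is
$$(k_+k_-)^{t-2}(k_+-k_-)^2 .$$
This proves full coupling for all large $k$ in (b). For $k_+=31/10$ and $k_-=29/10$, the top part has $5^{2t-2}$ in its reduced denominator, and all other terms have smaller powers of $5$. So $D_t$ is not an integer, which proves (a).

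To finish (b) we verify the hypotheses of Lemma 2(a). A *cell* is a probability measure on a graph $\phi=h(z)$, with $z$ uniform on a square in $(-1,1)^2$. Call $\nu_s$ *cellular* if, to any prescribed accuracy in total variation, it is for all large $k$ a convex combination of cells on $\Lambda_s$. We require that $\|h\|_{C^2}$, the inverse sides of the squares, and their inverse distances from the boundary be bounded independently of $k$.

The measure $\nu_0$ is cellular. To see this, discard neighbourhoods of the critical points of $r_l$, invert $z_l=I_l+r_l(\phi_l)$, and approximate the density by a step function. Let $\varrho_l$ be the initial density of $z_l$ relative to $dz/2$.

The kick replaces $h$ by $F(z)=h(z)+kBz$. For large $k$, $F$ is injective on the square, and its Jacobian is $k^2\det B\,(1+O(1/k))$. The first and second derivatives of its inverse are $O(1/k)$. This has two consequences.

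1. At fixed $z_1$, the component $F_1$ has derivative $kB_{12}(1+O(1/k))$ in $z_2$. So, given $z_1$, the angle $\phi_1$ is uniform modulo $2\pi$ up to $O(1/k)$ in total variation. The weight of the kicked cell is also $O(1/k)$. The same holds on the second sphere.

2. Apart from mass $O(1/k)$, the image of the square is a union of fundamental domains of $2\pi\mathbb Z^2$. So, up to $O(1/k)$, the kicked cell is a convex combination of sheets $z=Z(\phi)$, with $\phi$ uniform on $[0,2\pi]^2$. Each $Z$ is within $O(1/k)$ in $C^2$ of a constant $z^*$.

Now rotate a sheet, discarding the small set where either $|\sin\phi_l|$ is small. On each of the four remaining squares, $\phi\mapsto z'$ is within $O(1/k)$ in $C^2$ of the map with components $-\sqrt{1-z_l^{*2}}\cos\phi_l$. It is therefore a diffeomorphism, with inverse bounded in $C^2$ and image away from the poles. The rotated pieces are graphs over $z'$ with $C^2$-bounded graph functions and $C^1$-bounded densities. Cutting them into small squares shows that $\nu_{s+1}$ is cellular whenever $\nu_s$ is.

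Let $\mathcal P$ be the Markov kernel $z\mapsto\sqrt{1-z^2}\cos\phi$, with $\phi$ uniform. It is continuous in total variation on $(-1,1)$. The same step therefore shows inductively that the density of $z_l$ under $\nu_s$ tends to $\mathcal P^s\varrho_l$ in $L^1$.

Apply the first consequence to $\nu_{t-1}$. The final rotation preserves each area, so as $k\to\infty$,
$$\|W_l-1\|_{L^1}\to\|\mathcal P^{t-1}\varrho_l-1\|_{L^1}.$$
Also $\nu_t(w\ge\delta)\to0$ for every $\delta>0$, since $\nu_t$ is arbitrarily close in total variation to measures of weight $O(1/k)$.

Finally, $\mathcal P$ is averaging over great circles. It is self-adjoint, and it multiplies the Legendre polynomial $P_\ell$ by $P_\ell(0)$, with $|P_\ell(0)|\le1/2$ for $\ell\ge1$. It is also an $L^1$ contraction, so $\mathcal P^t\varrho_l\to1$ in $L^1$. Lemma 2(a) completes the proof. ∎

### B. Coupled Standard Map Model

For uniformly hyperbolic dynamics no strong-kick limit is needed. Add a linear kick to the coupled standard map:
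$$q'=q+p,\qquad p'=p+Bq'-\nabla V(q')\pmod 1.\tag{10}$$
Here $B$ is a symmetric integer matrix and $V$ is a trigonometric polynomial. For even $N=M$ the quantum map is
$$U=e^{2\pi iN(q\cdot Bq/2-V(q))}\,e^{-i\pi Np^2}.$$
Assume that $\Gamma(q)=B-V''(q)$ is everywhere positive definite, with positive off-diagonal entry. An example is $B=\begin{pmatrix}2&1\\1&2\end{pmatrix}$ with the potential of Eq. (10) of [1], whenever its parameters satisfy $\max|K_i|+|b|<1$.

**Theorem 3.** *For almost every $r$ and all sufficiently large $t$, as $N\to\infty$,*
$$\sigma_{\psi_t}\to\sigma_t,\qquad S_V=\log N-s_t+o(1).$$
*Moreover $\sigma_t\to\sigma_{MP}$ as $t\to\infty$, and $|s_t-1/2|\le Ce^{-ct}$ for some $c>0$.*

*Proof.* Let $\Gamma\ge c_0>0$. A tangent plane $\delta p=\Sigma\,\delta q$ evolves by
$$\delta q'=(1+\Sigma)\delta q,\qquad\Sigma'=\Gamma(q')+1-(1+\Sigma)^{-1}.\tag{11}$$
On $\Lambda_0$ the matrix $\Sigma_0$ is diagonal and small. The inverse of a positive definite $2\times2$ matrix has off-diagonal entry of the opposite sign. Hence, for all $t\ge1$,
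$$c_0/2\le\Sigma_t\le C,\qquad(\Sigma_t)_{12}\ge\min\Gamma_{12}>0 .$$

The recursion (11) is a contraction on such matrices. Its limit along a past orbit defines a uniformly expanded plane $E^u$. Similarly, iterating $G\mapsto(2+\Gamma-G)^{-1}$ backwards along a future orbit gives a limit with $0<G\le(1+c_0)^{-1}$ and $G_{12}<0$. The plane $E^s$ given by $\delta p=(G-1)\delta q$ is uniformly contracted. Thus $\Phi$ is Anosov, and $\Lambda_0$ is transverse to $E^s$ for small $\eta$.

Since their off-diagonal slopes are nonzero, $E^u$ and $E^s$ are both transverse to $TX_1$ and $TX_2$. The images of these two planes under $D\Phi^t$ therefore approach $E^u$. So $\Phi^t$ is fully coupled for large $t$.

The lift of $\Lambda_t$ is a graph over $q$, and each projection $\pi_l$ has Jacobian $(\Sigma_t)_{12}$ in absolute value. Every point is therefore regular, and along an orbit
$$w=\frac1{(\Sigma_t)_{12}}\prod_{s<t}\det(1+\Sigma_s)^{-1}\le Ce^{-ct}.$$
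Differentiating (11) and using the contraction shows that $\nabla\Sigma_t$ is bounded uniformly in $t$. So is $\nabla\log w$, because the backward maps in $q$ contract geometrically. The coverings $\pi_l:\Lambda_t\to X_l$ have uniformly Lipschitz inverse branches, so $\log W_l$ is uniformly Lipschitz. As $\int W_l\,dm_l=1$, the same is true of $W_l$.

We now use a standard fact about smooth volume-preserving Anosov maps of a connected manifold [15]. A smooth probability measure on a compact submanifold complementary to $E^s$ equidistributes exponentially fast:
$$\Big|\int f\,d\nu_t-\int f\,dm_1dm_2\Big|\le Ce^{-ct}\|f\|_{C^1}.$$
This follows from exponential mixing by thickening the submanifold along stable leaves. Test it against a mollifier of width $h$ on $X_l$. The Lipschitz bound gives
$$\|W_l-1\|_\infty\le C(h+h^{-3}e^{-ct}).$$
Choose $h=e^{-ct/4}$. Theorem 1 and Lemma 2 now give all the assertions. ∎

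The qualification "almost every" cannot be removed. If $V=0$ and $r=0$, then $\psi_t$ is a stabilizer state. Its reduced density matrix is a multiple of a projection for all $t$ and $N$, although the map is Anosov. Chaos alone therefore does not force the law (1), but it does so after almost every arbitrarily small local deformation of this initial state.

The limit $N\to\infty$ is taken first throughout. We have not treated eigenstates, coherent initial states, or the long-time limit of the tops at fixed $k$. For the tops we obtain the limiting spectrum but not the constant term of the entropy, which would require further control near the non-regular points.

## REFERENCES

[1] A. Lakshminarayan, J. Bandyopadhyay, M. S. Santhanam, and V. B. Sheorey, nlin/0509009.

[2] J. N. Bandyopadhyay and A. Lakshminarayan, Phys. Rev. Lett. **89**, 060402 (2002); quant-ph/0307134.

[3] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967); D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

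[4] S. Tomsovic, A. Lakshminarayan, S. C. L. Srivastava, and A. Bäcker, arXiv:1807.00572; T. Herrmann, M. F. I. Kieler, F. Fritzsch, and A. Bäcker, arXiv:1910.13447; A. Lakshminarayan and K. Życzkowski, arXiv:2604.12267.

[5] Ph. Jacquod, quant-ph/0308099; C. Petitjean and Ph. Jacquod, quant-ph/0510157.

[6] F. G. S. L. Brandão, A. W. Harrow, and M. Horodecki, Commun. Math. Phys. **346**, 397 (2016); T. Baer and J. Haah, arXiv:2607.20919; A. Sepehri, arXiv:2609.32067.

[7] B. Bertini, P. Kos, and T. Prosen, Phys. Rev. X **9**, 021033 (2019).

[8] M. Ingremeau and A. Rivera, arXiv:2011.02943; R. Schubert, math/0402038.

[9] T. Barron and T. Pollock, Rep. Math. Phys. **80**, 217 (2017).

[10] A. Gamburd, D. Jakobson, and P. Sarnak, J. Eur. Math. Soc. **1**, 51 (1999); Q. Ma, arXiv:2605.16203; E. Kim and Q. Ma, arXiv:2609.32113.

[11] M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); A. Bouzouina and S. De Bièvre, Commun. Math. Phys. **178**, 83 (1996).

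[12] F. Pastawski, B. Yoshida, D. Harlow, and J. Preskill, J. High Energy Phys. **06**, 149 (2015).

[13] H. Araki and S. Yamagami, Commun. Math. Phys. **81**, 89 (1981).

[14] R. Abou-Chacra, D. J. Thouless, and P. W. Anderson, J. Phys. C **6**, 1734 (1973).

[15] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, Berlin, 1975); D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004).
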